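# NEARLY LARGEST STEPUP PROCEDURES CONTROLLING THE GENERALIZED FDR

Claude

*Autonomous unpublished manuscript*

The $k$-FDR is the expected proportion of false rejections, counted only when there are at least $k$ of them. Sarkar (2007) controlled it under positive dependence with a stepup procedure defined through the $k$th order joint null distribution of the $p$-values. This article determines how far the constants of such a procedure can be raised. Under a weaker dependence condition, explicit constants are obtained that exceed Sarkar's at every index $k<i<n$ when $k\ge2$, and the gain is unbounded. They are the largest possible when $\alpha i\le k$, asymptotically the largest when $i\to\infty$ and $i/n\to0$, and within a factor $k$ of the largest at every index. A loss of order $k$ is shown to be unavoidable. For exchangeable MTP$_2$ null $p$-values, the procedure that Sarkar and Guo (2009) gave for independent $p$-values is proved to remain valid after a simple recalibration. Under independence, that procedure is uniformly improved by one whose critical values converge to the asymptotically optimal curve.

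**1. Introduction.** An investigator who tests many hypotheses can often accept a few false rejections, and would like to be repaid for this in power. Let $R$ be the number of rejections among $n$ null hypotheses and $V$ the number of false ones. Sarkar [12] generalized the false discovery rate (FDR) of Benjamini and Hochberg [1] to
$$k\text{-FDR}=E(k\text{-FDP}),\qquad k\text{-FDP}=\frac{V\,I(V\ge k)}{\max(R,1)}.$$
Let $F_k$ be the distribution function of the maximum of $k$ null $p$-values. The main result of [12], its Theorem 3.1, concerns the stepup procedure whose critical values satisfy $F_k(\alpha_i)=s_i$, where
$$s_i=\frac{\alpha i}{n}\binom{n-i+k-1}{k-1}^{-1},\qquad k\le i\le n.\tag{1.1}$$
This procedure controls the $k$-FDR at $\alpha$ when the $p$-values are multivariate totally positive of order two (MTP$_2$). For $k=1$ it is the Benjamini–Hochberg (BH) procedure.

Sarkar and Guo [13] later treated independent $p$-values. Put $G(j,n,p)=\Pr\{\mathrm{Bin}(n,p)\ge j\}$. Their critical values $\gamma_i$ solve
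$$Q_n(\gamma_i)=\alpha i,\qquad\text{where }Q_n(p)=np\,G(k-1,n-1,p).\tag{1.2}$$
These dominate the BH values, but the simulations in [13] show a loss of control under dependence. The same authors gave a data-adaptive version in [13] and procedures based on bivariate null distributions in [14]. Dwork, Su and Zhang [3] bounded the $k$-FDR of BH-type procedures assuming only that the null $p$-values are independent. For $k=1$, the optimality of the BH constants under positive dependence was studied by Guo and Rao [8], and the asymptotically optimal constants under independence were found by Finner, Dickhaus and Roters [5]. The BH procedure can be improved by leaving the class of stepup procedures with fixed constants [6, 7, 15]. We stay within that class.

We ask first for the largest constants that can replace (1.1). In Section 3 we construct constants $b_i$ and prove an upper bound $\bar b_i$ for every possible choice, with $\bar b_i/k\le b_i\le\bar b_i$. When $i\to\infty$ and $i/n\to0$,
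$$b_i\sim\bar b_i\sim\Bigl(\frac{\alpha i}{n}\Bigr)^k,\qquad \frac{b_i}{s_i}\sim\frac{(\alpha i)^{k-1}}{(k-1)!}.\tag{1.3}$$
Our sequence is the largest possible one if $\alpha n\le k$. For $k\ge2$ and large $n$, we show that no largest sequence exists. The last constant $b_n$ may be smaller than $s_n$, and this is proved to be necessary for any gain of the order in (1.3). In Section 4 we extend (1.2) to dependent $p$-values and improve it for independent ones. Section 2 collects the inequalities used in both sections.

We end this section with some notation. Let $0<\alpha<1$ and let $P_{1:n}\le\dots\le P_{n:n}$ be the ordered components of the vector $P$ of $p$-values. Given $\alpha_1=\dots=\alpha_k\le\dots\le\alpha_n$, the stepup procedure rejects the hypotheses with the $R=\max\{i:P_{i:n}\le\alpha_i\}$ smallest $p$-values, where $\max\varnothing=0$. There are $n_0$ true and $m=n-n_0$ false null hypotheses. We assume $n_0\ge k$, since the $k$-FDR vanishes otherwise. Let $N(t)$ count the null $p$-values in $[0,t]$, and put $\varphi(v)=vI(v\ge k)$. On $\{R=r\}$, $r\ge k$, exactly $r$ of the $p$-values lie in $[0,\alpha_r]$, so
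$$V=N(\alpha_r),\qquad r-m\le V\le r,\qquad k\text{-FDP}=\varphi(V)/r.\tag{1.4}$$
The letter $J$ always denotes a set of $k$ true null hypotheses. For the control results, $F_k(t)$ need only be an upper bound for all the probabilities $\Pr\{\max_{j\in J}P_j\le t\}$.

**2. Some basic inequalities.** A density $f$ is MTP$_2$ if $f(x)f(y)\le f(x\wedge y)f(x\vee y)$ for all $x,y$. Conditioning on a sublattice preserves this property. We use three standard facts about an MTP$_2$ vector; see [9] and [4].

- (M1) Any two bounded nonincreasing functions of it are nonnegatively correlated.
- (M2) Its subvectors and its coordinatewise nondecreasing transforms are MTP$_2$.
- (M3) The conditional expectation of a bounded nonincreasing function, given a subvector, is nonincreasing in that subvector.

Two conditions on the $p$-values will be considered.

- (S) For every decreasing set $D$, the conditional probability of $\{P\in D\}$ given the null $p$-values is a nonincreasing function of them.
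- (PD$_k$) For every $J$ and every permutation invariant decreasing set $D$, the probability $\Pr\{P\in D\mid\max_{j\in J}P_j\le t\}$ is nonincreasing in $t\le1$ wherever it is defined.

Condition (S) holds if $P$ is MTP$_2$, and also if the nonnull $p$-values are independent of the null ones. If (S) holds and the null $p$-values are MTP$_2$, then (PD$_k$) follows by applying (M1) conditionally on $\{\max_{j\in J}P_j\le t\}$. Thus (PD$_k$) is weaker than the MTP$_2$ assumption of [12]. Note that $\{R\ge r\}$ is permutation invariant and decreasing.

REMARK 2.1. Theorem 3.1 of [12] also asserts control whenever the null $p$-values are independent of the nonnull ones. Some condition on the null $p$-values is needed there. Let $n=n_0=k+1$ and $\alpha\le1/2$. With probability $\alpha$, place $k$ randomly chosen statistics in $(0,1)$ and the other in $(2,3)$. With probability $\alpha k/(k+1)$, place all of them in $(1,2)$. Otherwise place all of them in $(2,3)$. Draw them independently and uniformly within these intervals, and obtain $p$-values from their common marginal distribution function. The critical values given by (1.1) correspond to the points 1 and 2, and the $k$-FDR is $\alpha(2k+1)/(k+1)>\alpha$.

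The first lemma is the telescoping argument of [2, 5, 11], stated for general weights.

LEMMA 2.1. *Let $W_l,\dots,W_n$ be nonnegative random variables with mean 1 such that*
$$E[W_{r+1};R\ge r+1]\le E[W_r;R\ge r+1],\qquad l\le r<n.\tag{2.1}$$
*Then $\sum_{r=l}^nE[W_r;R=r]\le E[W_l;R\ge l]\le1$.*

PROOF. The sum equals $E[W_l;R\ge l]+\sum_{r=l}^{n-1}E[W_{r+1}-W_r;R\ge r+1]$. □

In [12] the weight is proportional to $\binom{N(\alpha_r)}k$. We mix this with a constant, whose share may grow with $r$. This is the source of the gain in (1.3).

LEMMA 2.2. *Assume* (PD$_k$)*, and let $F_k(\alpha_r)\le c_r$ with $c_r>0$. If $1\ge\lambda_k\ge\dots\ge\lambda_n\ge0$, then*
$$\sum_{r=k}^nE\left[1-\lambda_r+\frac{\lambda_r\binom Vk}{c_r\binom{n_0}k};\ R=r\right]\le1.$$

PROOF. Fix $J$ and put $B_r=\{\max_{j\in J}P_j\le\alpha_r\}$. If this event has probability zero, replace it by the first later one that does not, or by the whole space if there is none. Let $W_r=1-\lambda_r+\lambda_rI(B_r)/\Pr(B_r)$.

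For $D=\{R\ge r+1\}$, condition (PD$_k$) gives $\Pr(D)\le\Pr(D\mid B_{r+1})\le\Pr(D\mid B_r)$. Since $\lambda_{r+1}\le\lambda_r$, (2.1) follows. Moreover, almost surely,
$$W_r\ge1-\lambda_r+\lambda_rI\Bigl(\max_{j\in J}P_j\le\alpha_r\Bigr)\Big/c_r.$$
Apply Lemma 2.1, average over $J$ and use (1.4). □

For $a>0$, write $\ell_a(v)=1+k(v/a-1)$.

LEMMA 2.3. *For integers $u,v\ge k$,*
$$\ell_u(v)\le\binom vk\Big/\binom uk.\tag{2.2}$$
*If also $0<a\le u\le v$, then*
$$\ell_a(v)\Big/\binom vk\le\ell_a(u)\Big/\binom uk.\tag{2.3}$$

PROOF. The sequence $v\mapsto\binom vk$, $v\ge0$, is convex, and $\binom uk\ell_u(v)$ is the line through its values at $u-1$ and $u$. This proves (2.2). For $a\le u\le v$ we have $\ell_a(u)\ge u/a$. Hence $\ell_a(u)\ell_u(v)\ge\ell_a(u)+k(v-u)/a=\ell_a(v)$, and (2.3) follows from (2.2). □

**3. Stepup procedures based on $k$th order null distributions.** Call a sequence $c_k\le\dots\le c_n$ *valid* if the $k$-FDR is at most $\alpha$ whenever (PD$_k$) holds and $F_k(\alpha_i)\le c_i$ for all $i\ge k$. We first construct a valid sequence and then bound all the others.

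3.1. *The procedure.* Suppose that $v$ of $i$ rejections are false. Then $n_0\le n-i+v$, so the fraction of sets $J$ that are entirely rejected is at least
$$\psi_i(v)=\binom vk\Big/\binom{n-i+v}k,\qquad k\le v\le i\le n.$$
Put $i_0=\lfloor k/\alpha\rfloor$ and $m_0=i_0-k$. Call the pair $(i,v)$ *steep* if $i>i_0$ and $v\le i-m_0$. Since $k\ge\alpha i_0$,
$$i-m_0=k+i-i_0\ge\max(k,\alpha i)\qquad\text{for }i\ge i_0.\tag{3.1}$$
In particular, every pair that is not steep has $v\ge\alpha i$. Let $L_i(v)=\ell_{\alpha i}(v)$ for steep pairs and $L_i(v)=v/(\alpha i)$ for the others. Define $b_i$ by
$$\frac1{b_i}=\max_{k\le v\le i}T_i(v),\qquad T_i(v)=\frac{L_i(v)}{\psi_i(v)}.\tag{3.2}$$

THEOREM 3.1. *The sequence $b_k,\dots,b_n$ is nondecreasing. Under* (PD$_k$)*, and in particular for MTP$_2$ $p$-values, every stepup procedure with $F_k(\alpha_i)\le b_i$, $k\le i\le n$, controls the $k$-FDR at $\alpha$.*

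PROOF. For monotonicity, we show that $T_{i+1}(v)\le1/b_i$ for every $v$. If $v\le i$ and the pairs $(i,v)$ and $(i+1,v)$ are of the same type, then $L_{i+1}(v)\le L_i(v)$ and $\psi_{i+1}(v)\ge\psi_i(v)$, which suffices. If $v=i+1$ and $(i+1,v)$ is not steep, then
$$T_{i+1}(v)=\binom nk\Big/\Bigl\{\alpha\binom{i+1}k\Bigr\}\le T_i(i).$$
Two cases remain, and $(i+1,v)$ is steep in both.

- If $i=i_0$, then $\alpha(i+1)>k$, so $L_{i+1}(v)\le v-k+1\le\binom vk$. Hence $T_{i+1}(v)\le\binom{n-m_0}k\le T_i(k)$.
- If $i>i_0$, then $v=u+1$ with $u=i-m_0$. Here $L_{i+1}(v)\le\ell_{\alpha i}(v)$, so (2.3) and (3.1) give $T_{i+1}(v)\le T_i(u)$.

We turn to the $k$-FDR. Take $\lambda_r=1/k$ if $r>i_0$ and $m\ge m_0$, and $\lambda_r=1$ otherwise. Fix $r$ and $v$ with $\max(k,r-m)\le v\le r$, and put $z=\binom vk/\{b_r\binom{n_0}k\}$. By (1.4) and Lemma 2.2, it is enough to prove that
$$\frac v{\alpha r}\le1-\lambda_r+\lambda_rz.\tag{3.3}$$
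Since $n_0\le n-r+v$, we have $z\ge\psi_r(v)/b_r\ge L_r(v)$.

If $\lambda_r=1$, then $r\le i_0$ or $r-v\le m<m_0$. So $(r,v)$ is not steep, and (3.3) holds.

If instead $r>i_0$ and $m\ge m_0$, then (3.3) reads $z\ge\ell_{\alpha r}(v)$, which we already have when $(r,v)$ is steep. Otherwise $v>u=r-m_0$. The pair $(r,u)$ is steep and $n_0\le n-r+u$. Therefore, by (2.3) and (3.1),
$$z\ge\frac{\binom vk}{\binom uk}\,\frac{\psi_r(u)}{b_r}\ge\frac{\binom vk}{\binom uk}\,\ell_{\alpha r}(u)\ge\ell_{\alpha r}(v).\qquad\square$$

For $k=1$, (3.2) gives the BH constants $\alpha i/n$. For larger $k$ it compares with (1.1) as follows.

PROPOSITION 3.1. *Let $k\ge2$. Then $b_k=s_k$, $b_i>s_i$ for $k<i<n$, and $b_n\ge s_n/k$. Also,*
$$b_i\ge\binom{\lfloor\alpha i\rfloor}k\Big/\binom nk.\tag{3.4}$$

PROOF. Write $a=\alpha i$, $d=n-i$ and $C=\binom{d+k-1}{k-1}$, so that $1/s_i=nC/a$. We have
$$\psi_i(v)=\frac v{d+v}\,\frac{\binom{v-1}{k-1}}{\binom{d+v-1}{k-1}}=\frac{v-k+1}{d+v}\,\frac{\binom v{k-1}}{\binom{d+v-1}{k-1}}.$$
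The first ratio of binomial coefficients is nondecreasing in $v$, strictly so if $d\ge1$. Comparing it with its value at $v=k$ and using $d+v\le n$ gives $\psi_i(v)\ge v/(nC)$. This is an equality if $i=k$ and is strict if $k<i<n$. It settles the pairs that are not steep.

For $d\ge1$ the second ratio is also nondecreasing, so $\psi_i(v)\ge k(v-k+1)/(nC)$. A steep pair has $a>k$, and hence $L_i(v)<k(v-k+1)/a$. Thus $T_i(v)<1/s_i$. For $i=n$ we have $\psi_n=1$, $L_n\le k/\alpha$ and $s_n=\alpha$.

Inequality (3.4) is trivial if $a<k$. Otherwise $L_i(v)\le\ell_a(v)\le\ell_{\lfloor a\rfloor}(v)$ and $\psi_i(v)\ge\binom vk/\binom nk$, so it follows from (2.2). □

REMARK 3.1. One can improve on (1.1) without lowering the last constant. If no pair is declared steep and $\lambda_r\equiv1$, the same proofs show that
$$b_i^\circ=\alpha i\min_{k\le v\le i}\frac{\psi_i(v)}v=\alpha\min\left\{\frac{i}{k\binom{n-i+k}k},\ \frac{\binom ik}{\binom nk}\right\}$$
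is valid and that $b_i^\circ\ge s_i$ for all $i$. In particular, $(s_i)$ is valid. The minimum is attained at an endpoint because $\psi_i(v+1)/(v+1)\ge\psi_i(v)/v$ exactly when $v\le(k-1)(n-i+1)$.

3.2. *Optimality.* Define
$$\bar b_i=\alpha i\,\min\{\psi_i(v)/v:\ \max(k,\alpha i)\le v\le i\}.\tag{3.5}$$

THEOREM 3.2. (i) *Every valid sequence satisfies $c_i\le\bar b_i$ for all $i$.*

(ii) *We have $b_i\ge\bar b_i/k$ for all $i$, and $b_i=\bar b_i$ if $\alpha i\le k$. In particular, $(b_i)$ is the largest valid sequence when $\alpha n\le k$.*

(iii) *Fix $k$, $\alpha$ and $\eta>2/\{(1-\alpha)(k+1)\}$. For large $n$, no valid sequence satisfies $c_i\ge\eta\max(b_i,s_i)$ for all $i$.*

PROOF. In the examples below, the nonnull $p$-values equal 0. The null $p$-values take finitely many values, which are assigned to the true null hypotheses by a uniformly random permutation. Each value $t$ is chosen to equal $\Pr\{P_j\le t\}$, so these are genuine $p$-values. Write $a=\alpha i$.

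(i) Suppose that $c_i>a\psi_i(v)/v$, where $v$ attains the minimum in (3.5). Take $m=i-v$. Let a random number $N$ of the null $p$-values equal $t<1$, and let the others equal 1. Conditioning on $\max_{j\in J}P_j\le t$ reweights the law of $N$ by the nondecreasing function $\binom Nk$, so (PD$_k$) holds. Use the critical values $\alpha_j=0$ for $k\le j<i$ and $\alpha_j=t$ for $j\ge i$.

If $v>a$, choose $\pi\in(a/v,1)$ with $\pi\psi_i(v)\le c_i$. Let $N=v$ with probability $\pi$ and $N=0$ otherwise. Then $F_k(t)\le c_i$, while the $k$-FDR is $\pi v/i>\alpha$.

If $v=a$, then $i<n$, since for $i=n$ the minimum is attained only at $v=n$. Let $N=n_0$ with probability $\varepsilon$ and $N=v$ otherwise. For small $\varepsilon>0$ we have $F_k(t)\le c_i$. The $k$-FDR is $(1-\varepsilon)\alpha+\varepsilon n_0/n$, which exceeds $\alpha$ because $n_0/n>v/i$.

(ii) If $a\le k$, no pair $(i,v)$ is steep, and (3.2) agrees with (3.5). In general we must show that $T_i(v)\le k/\bar b_i$. For $v\ge a$ this follows from $L_i(v)\le kv/a$. For $v<a$, put $w=\lceil a\rceil$ and $u=w-1\ge v$. Then $L_i(v)=\ell_a(v)\le(u/a)\ell_u(v)$. By (2.2) and the inequality $u\le k(u+1-k)$,
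$$T_i(v)\le\frac ua\,\frac{\binom{n-i+w}k}{\binom uk}=\frac u{w-k}\,\frac w{a\psi_i(w)}\le\frac k{\bar b_i}.$$

(iii) Since $\bar b_n=s_n$, we may assume $\eta\le1$. Suppose that such a sequence exists. Take $i=\lceil(k+1)/\alpha\rceil$, $m=i-k$ and $\sigma=1/\binom{n_0}k$. The condition on $\eta$ allows us to choose $q'$ and $q$ with
$$\frac{1+\alpha}{(1-\alpha)(k+1)\eta}<q'<q<1-\frac1{(k+1)\eta}.$$
We have $c_n\ge\eta\alpha$, and (3.4) gives $c_i\ge\sigma/(1-q)$ for large $n$. Put $\pi=q'\eta\alpha$ and $\pi'=\sigma q/(1-q)$. With $t_1<t_2<1$, let the null $p$-values follow one of three patterns:

- A, with probability $1-\pi$: $k$ of them equal $t_1$, another $h-k$ equal $t_2$, and the rest equal 1.
- B, with probability $\pi-\pi'$: $k$ of them equal $t_1$ and the rest equal $t_2$.
- C, with probability $\pi'$: all of them equal $t_1$.

Then $F_k(t_1)\le\sigma+\pi'=\sigma/(1-q)\le c_i$. As $h$ runs from $k$ to $n_0$, the probability $F_k(t_2)=\pi+(1-\pi)\binom hk\sigma$ rises from $\pi+o(1)$ to 1 in steps of at most $k/n_0$. For large $n$ we can therefore choose $h<n_0$ with $\pi/q\le F_k(t_2)\le\eta\alpha$.

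The only nontrivial permutation invariant decreasing events are C and B∪C. Given $\max_{j\in J}P_j\le t$, the event C has probability $\pi'/F_k(t)$, which is nonincreasing. The event B∪C has probability at least $q$ at $t_1$, probability $\pi/F_k(t_2)\le q$ at $t_2$, and probability $\pi$ at 1. So (PD$_k$) holds.

Use $\alpha_j=0$ for $j<i$, $\alpha_j=t_1$ for $i\le j<n$, and $\alpha_n=t_2$. The $k$-FDR is $(1-\pi)k/i+\pi n_0/n$, whose limit is
$$\frac ki+\pi\Bigl(1-\frac ki\Bigr)\ge\alpha\Bigl\{1-\frac{1+\alpha}{k+1+\alpha}+q'\eta(1-\alpha)\Bigr\}>\alpha.\qquad\square$$

By part (iii), every valid sequence falls short of some other valid sequence, at some index, by a factor that is asymptotically at least $(1-\alpha)(k+1)/2$. So the factor $k$ in part (ii) has the right order. The relations (1.3) follow from (1.1), (3.4), part (i) and the choice $v=\lceil\alpha i\rceil$ in (3.5).

The examples just used need not be MTP$_2$. The next result shows that the asymptotic optimality of $b_i$, and the need to lower the last constant, persist under the assumptions of [12].

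THEOREM 3.3. *Fix $k$ and $\alpha$. For each $n$, let $(c_j)$ be nondecreasing and such that the conditions $F_k(\alpha_j)\le c_j$ ensure $k$-FDR control for all MTP$_2$ $p$-values whose null components are exchangeable and uniform. Let $i\to\infty$ with $i/n\to0$. Then $\limsup c_i/b_i\le1$. If $k\ge2$ and $c_n\ge s_n$ for all $n$, then $c_i/b_i\to0$.*

PROOF. Suppose that $c_i\ge\varepsilon(\alpha i/n)^k$ along a subsequence, with $\varepsilon>0$. Take $q=0$ for the first assertion and any $q\in(0,1)$ for the second. Put $\pi=q\alpha$, and define $\theta\in(0,1)$ by $\pi+(1-\pi)\theta^k=\alpha$.

With probability $\pi$ let the null statistics be i.i.d. $U(0,\theta)$, and otherwise let them be i.i.d. $U(0,1)$. Their density is constant on $[0,\theta]^{n_0}$ and equals a constant no larger elsewhere, so it is MTP$_2$. Their marginal distribution function turns them into uniform $p$-values. We work on the original scale, where $F_k(x)=\alpha(x/\theta)^k$ for $x\le\theta$.

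Put $\rho=\theta(\varepsilon/\alpha)^{1/k}$ and $x=\rho\alpha i/n$, so that $F_k(x)\le c_i$ for large $n$. Use the critical value 0 below index $i$ and $x$ from index $i$ on, except that the last one is $\theta$ when $q>0$. Fix $0<\beta<\min(\rho\alpha,1)$, and let there be $m=i-\lceil\beta i\rceil$ nonnull statistics, i.i.d. $U(0,x)$ and independent of the rest.

In the first state every hypothesis is rejected, and the $k$-FDP is $n_0/n\to1$. In the second, the number of null statistics below $x$ is binomial with mean asymptotic to $\rho\alpha i$. With probability tending to 1 we then have $R\ge i$, so the $k$-FDP is at least $1-m/i\ge\beta$.

Letting $\beta$ increase gives $\pi+(1-\pi)\min(\rho\alpha,1)\le\alpha$. Since $\alpha<1$, the minimum is $\rho\alpha$, and the inequality becomes
$$q+(1-q\alpha)^{1-1/k}\{\varepsilon(1-q)\}^{1/k}\le1.$$
For $q=0$ this says that $\varepsilon\le1$. For $k\ge2$ it fails when $q$ is near 1, whatever $\varepsilon>0$ is. Both assertions now follow from (1.3). □

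3.3. *A numerical illustration.* The table evaluates (1.1), (3.2) and (3.5) for $n=1000$, $k=2$ and $\alpha=0.05$.

| $i$ | $s_i$ | $b_i$ | $\bar b_i$ |
|---|---|---|---|
| 40 | $2.08\times10^{-6}$ | $2.16\times10^{-6}$ | $2.16\times10^{-6}$ |
| 100 | $5.55\times10^{-6}$ | $2.44\times10^{-5}$ | $2.44\times10^{-5}$ |
| 500 | $4.99\times10^{-5}$ | $2.179\times10^{-3}$ | $2.181\times10^{-3}$ |
| 800 | $1.99\times10^{-4}$ | $1.69\times10^{-2}$ | $2.72\times10^{-2}$ |
| 1000 | $5.00\times10^{-2}$ | $2.67\times10^{-2}$ | $5.00\times10^{-2}$ |

At $i=500$, the new constant is more than 40 times the old one and within 0.1% of the upper bound.

**4. Stepup procedures for exchangeable and independent $p$-values.** The bound $\bar b_i$ comes from models in which $N(t)$ is concentrated on two values. Such models are largely excluded when the null $p$-values are exchangeable and MTP$_2$, as for one-sided tests with normal statistics having a common nonnegative correlation. Larger constants then become possible for moderate $\alpha i$.

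4.1. *The Sarkar–Guo procedure under dependence.* Put $M(t)=E\varphi(N(t))$, and note that $Q_n(p)=E\varphi(\mathrm{Bin}(n,p))$ is nondecreasing in both $n$ and $p$. A sign-change argument of the classical kind (compare [10]) shows that, for a given $F_k(t)$, independence makes $M(t)$ largest.

LEMMA 4.1. *If the null $p$-values are exchangeable and MTP$_2$, then $M(t)\le Q_{n_0}(p)$, where $p^k=\Pr\{\max_{j\in J}P_j\le t\}$.*

PROOF. The cases $p=0$ and $p=1$ are trivial. Let $q_v$ be the probability that the null $p$-values in $[0,t]$ are exactly those in a specified set of size $v$. By (M2), $q_v^2\le q_{v-1}q_{v+1}$ for $0<v<n_0$. Hence the sequence $q_v/\{p^v(1-p)^{n_0-v}\}$ is convex, and the indices at which it is below 1 form an interval $\mathcal I$. Thus
$$\Delta_v=\Pr\{N(t)=v\}-\Pr\{\mathrm{Bin}(n_0,p)=v\}$$
is negative on $\mathcal I$ and nonnegative elsewhere. By the choice of $p$, we have $\sum\Delta_v=\sum\Delta_v\binom vk=0$. If $\mathcal I$ is empty, then $\Delta\equiv0$ and there is nothing more to prove.

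The polygon through the points $(\binom vk,\varphi(v))$, $v\ge0$, is concave, because its successive slopes are $k$ and $1/\binom v{k-1}$, $v\ge k$. Take its chord between the endpoints of $\mathcal I$, or a supporting line if these give the same point. This yields a function $g(v)=g_0+g_1\binom vk$ with $\varphi\ge g$ on $\mathcal I$ and $\varphi\le g$ elsewhere. Therefore
$$M(t)-Q_{n_0}(p)=\sum_v\Delta_v\{\varphi(v)-g(v)\}\le0.\qquad\square$$

THEOREM 4.1. *Suppose that the null $p$-values have an exchangeable MTP$_2$ density and that* (S) *holds. For every stepup procedure and every nonempty $\mathcal S\subseteq\{k,\dots,n\}$,*
$$E[k\text{-FDP};R\in\mathcal S]\le\max_{r\in\mathcal S}M(\alpha_r)/r.\tag{4.1}$$
*In particular, with $\gamma_i$ as in* (1.2)*, the $k$-FDR is controlled at $\alpha$ if*
$$F_k(\alpha_i)\le\gamma_i^k,\qquad k\le i\le n.\tag{4.2}$$

PROOF. We adapt the conditioning on order statistics used in [13]. Let $P_1$ be a null $p$-value, let $Y_1\le\dots\le Y_{n_0-1}$ be the other null $p$-values in order, and put $Y_0=0$. By exchangeability, the density of $(P_1,Y_1,\dots,Y_{n_0-1})$ is a multiple of the null density restricted to a sublattice. It is therefore MTP$_2$.

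Let $D$ be decreasing. Average the conditional probability in (S) over all permutations of the null $p$-values, and call the result $g$. This function is symmetric and nonincreasing. Put $B_t=\{P_1\le t,\ Y_{k-1}\le t\}$. Exchangeability gives
$$E[\varphi(N(t));P\in D]=E[\varphi(N(t))g]=n_0E[g;B_t],\qquad M(t)=n_0\Pr(B_t).$$
The ratio of these two quantities is $E[g\mid B_t]$. It is nonincreasing in $t$, by (M1) applied conditionally on $B_t$.

So the weights $W_r=\varphi(N(\alpha_r))/M(\alpha_r)$ satisfy (2.1). Here we omit the initial indices, if any, with $M(\alpha_r)=0$, which contribute nothing. On $\{R=r\}$ the $k$-FDP equals $W_rM(\alpha_r)/r$, and Lemma 2.1 gives (4.1). Under (4.2), Lemma 4.1 gives $M(\alpha_r)\le Q_n(\gamma_r)=\alpha r$. □

Under independence $F_k(t)=t^k$, and (4.2) is Procedure 1 of [13]. Under dependence, (4.2) uses the same distributional information as (1.1). If the null $p$-values are part of an exchangeable $n$-vector whose law is fully known, one may instead solve $M(\alpha_i)=\alpha i$ with $M$ computed for that vector. This rule is at least as liberal as (4.2). It also dominates the BH procedure, since $M(t)\le nt$.

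REMARK 4.1. For fixed $k$ and $i/n\to0$, the constants $\gamma_i^k$ are asymptotically the largest possible in two regimes. If $\alpha$ is fixed and $i\to\infty$, this follows from Theorem 3.3, since $\gamma_i\ge\alpha i/n$. Suppose next that $\alpha\to0$ and $\alpha i\to a\in(0,\infty)$. Take independent uniform null $p$-values and $i-k$ nonnull ones equal to 0. The $k$-FDR is at least $E[\varphi(N)/(i-k+N)]$, where $N=N(\alpha_i)$. If $n\alpha_i\ge\xi$ along a subsequence, Fatou's lemma shows that control requires $E\varphi(\mathrm{Poisson}(\xi))\le a$. The limit of $n\gamma_i$ gives equality here.

4.2. *An improvement under independence.* When $i/n\to x\in(0,1)$, we have $\gamma_i\to\alpha x$. This is below the curve
$$\tau(x)=\frac{\alpha x}{1-(1-\alpha)x}$$
of [5]. For $k\ge2$ the gap can be closed without lowering any critical value and without giving up finite sample control. As in [15], the case $m=0$ is handled separately.

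Let $\alpha-\delta$ be the $k$-FDR of procedure (1.2) when all $n$ $p$-values are null and i.i.d. uniform. Then $\delta\ge0$, and we put $\varepsilon_n=\min(\delta,\alpha/n)/n$. Define two arrays of thresholds.

- Let $t_{i,0}=\gamma_i$. For $1\le m\le n-k$, let $t_{i,m}$ be the largest $t\in[0,1]$ with $Q_{n-m}(t)\le(1-1/n)\alpha i$.
- For $m<i$, let $t'_{i,m}$ be the largest $t\in[0,1]$ with $G(i-m,n-m,t)\le\varepsilon_n$. For $m\ge i$, let $t'_{i,m}=0$.

Finally, put
$$\gamma_i^*=\min_{0\le m\le n-k}\max(t_{i,m},t'_{i,m}).\tag{4.3}$$
Both arrays are nondecreasing in $i$, and hence so is $\gamma_i^*$.

THEOREM 4.2. *Let the null $p$-values be i.i.d. $U(0,1)$ and independent of the nonnull ones.*

(i) *The stepup procedure with critical values $\gamma_i^*$ controls the $k$-FDR at $\alpha$, and $\gamma_i^*\ge\gamma_i$ for all $i$.*

(ii) *Fix $k\ge2$ and $\alpha$, and let $i/n\to x\in(0,1)$. Then $\gamma_i^*\to\tau(x)$, while every stepup procedure controlling the $k$-FDR in this model has $\limsup\alpha_i\le\tau(x)$.*

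PROOF. (i) Since $Q_{n-m}\le(1-m/n)Q_n$, we have $t_{i,m}\ge\gamma_i$ for every $m$. So $\gamma^*_i\ge\gamma_i$.

For the true $m$, let $\mathcal S=\{i:\gamma_i^*\le t_{i,m}\}$. If $i\notin\mathcal S$, then $0<\gamma_i^*\le t'_{i,m}$, and hence
$$\Pr\{R=i\}\le\Pr\{N(\gamma_i^*)\ge i-m\}\le\varepsilon_n.$$
For $m\ge1$, (4.1) now bounds the $k$-FDR by $(1-1/n)\alpha+n\varepsilon_n\le\alpha$. For $m=0$, the event $\{R\in\mathcal S\}$ implies that procedure (1.2) makes at least $k$ rejections. The $k$-FDR is then at most $\alpha-\delta+n\varepsilon_n\le\alpha$.

(ii) We first prove that $\liminf\delta>0$. Let $m=0$, let $R$ refer to procedure (1.2), and put $A=\{N(\gamma_{k+1})=k,\ R\le k\}$. Lemma 2.1, with $l=k+1$ and the weights $W_r=\varphi(N(\gamma_r))/(\alpha r)$ of Theorem 4.1, gives
$$\Pr\{R\ge k+1\}\le\alpha E[W_{k+1};R\ge k+1]=\alpha-\frac k{k+1}\Pr(A).$$
Given $A$, the $k$ points in $[0,\gamma_{k+1}]$ are independent and uniform. Thus $\Pr\{R=k\}=(\gamma_k/\gamma_{k+1})^k\Pr(A)$, and
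$$\delta\ge\Bigl\{\frac k{k+1}-\Bigl(\frac{\gamma_k}{\gamma_{k+1}}\Bigr)^k\Bigr\}\Pr(A).\tag{4.4}$$
For fixed $j$, the Poisson approximation gives $n\gamma_j\to\xi_j$, where
$$\alpha j=\xi_j\Pr\{\mathrm{Poisson}(\xi_j)\ge k-1\}=\frac{\xi_j^k}{(k-2)!}\int_0^1y^{k-2}e^{-\xi_jy}\,dy.$$
The integral is strictly decreasing in $\xi_j$, so $(\xi_k/\xi_{k+1})^k<k/(k+1)$. The first factor in (4.4) therefore has a positive limit.

To bound $\Pr(A)$, fix $\beta\in(\alpha,1)$. Since $\gamma_j\ge\alpha j/n$, Chebyshev's inequality gives a $K>k$, independent of $n$, such that
$$n\gamma_j\le\alpha j/G(k-1,n-1,\alpha j/n)\le\beta j,\qquad K<j\le n.$$
For these $j$, Chernoff's bound gives $G(j-k,n,\gamma_j)\le\beta^{-k}(\beta e^{1-\beta})^j$. Enlarge $K$ so that these bounds sum to at most $1/2$ over $j>K$.

Given $N(\gamma_{k+1})=N(\gamma_K)=k$, the other points are independent and uniform on $(\gamma_K,1]$. The event $R>k$ then requires at least $j-k$ of them to lie below $\gamma_j$ for some $j>K$, which has probability at most $1/2$. Hence $\liminf\Pr(A)\ge\xi_{k+1}^ke^{-\xi_K}/(2\,k!)>0$. It follows that $\liminf\delta>0$, so $\varepsilon_n=\alpha/n^2$ for large $n$.

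Now fix $t<\tau(x)$ and put $\mu=(1-\alpha)x$. For large $n$ and all $m\ge\mu n$,
$$Q_{n-m}(t)\le(1-\mu)nt\le(1-1/n)\alpha i,$$
so $t_{i,m}\ge t$. For $m<\mu n$,
$$\frac{i-m}{n-m}\ge\frac{i-\mu n}{n-\mu n}\to\tau(x)>t.$$
By Hoeffding's inequality, $G(i-m,n-m,t)$ is exponentially small in $n$, uniformly in these $m$. So $t'_{i,m}\ge t$ for large $n$. This proves that $\liminf\gamma_i^*\ge\tau(x)$.

The converse uses the Dirac-uniform configurations of [5]. Suppose that $\alpha_i\ge t>\tau(x)$ along a subsequence. Choose $\mu'\in(0,\mu)$ with $(x-\mu')/(1-\mu')<t$, and let there be $\lfloor\mu'n\rfloor$ nonnull $p$-values, all equal to 0. Then $R\ge i$ with probability tending to 1. The lower limit of the $k$-FDR is thus at least $1-\mu'/x>\alpha$, a contradiction. By (i), this upper bound also applies to $\gamma_i^*$. □

**5. Concluding remarks.** Under (PD$_k$), the question of the best stepup rule of the form $F_k(\alpha_i)\le c_i$ now has a nearly complete answer. The constants (3.2) are the largest possible when $\alpha n\le k$. For $k\ge2$ and large $n$ there is no largest choice, and the worst loss of (3.2) is within a factor of about $2/(1-\alpha)$ of what any choice must lose. These statements do not cover rules that use other information, such as the full bivariate distributions in [14], or data-dependent thresholds, as in [6, 7].

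Two questions are left open. One is the exact unavoidable loss, which Theorem 3.2 places between $(1-\alpha)(k+1)/2$ and $k$. The other is whether (4.2) controls the $k$-FDR for all MTP$_2$ $p$-values. Our proofs of both Lemma 4.1 and Theorem 4.1 use exchangeability.
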